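# VORTEX-FREE ZONES IN GROUND STATES OF THREE-DIMENSIONAL ROTATING CONDENSATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ground states of the three-dimensional Gross–Pitaevskii energy with rotation of order $|\log\varepsilon|$, a regime in which the number of vortex filaments may diverge. Their averaged vorticity is known to solve a weighted total variation problem, whose dual is a vectorial obstacle problem. We prove that the obstacle problem confines every individual filament: in the interior of the condensate, zeros of ground states accumulate only on its coincidence set. No symmetry, convexity or nondegeneracy of this set is assumed. As a consequence, at every such rotation speed the ground states have an open zone, independent of $\varepsilon$, which contains no vortex at all.

## 1. Introduction

Consider the Gross–Pitaevskii functional

$$\mathcal G_\varepsilon(u)=\int_{\mathbb R^3}\frac12|\nabla u|^2-N\,\Phi\cdot ju+\frac{(|u|^2-\rho)^2+2a^+|u|^2}{4\varepsilon^2},\qquad N:=|\log\varepsilon|, \tag{1.1}$$

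and let $u_\varepsilon:\mathbb R^3\to\mathbb C$ be a minimizer under the constraint $\int|u|^2=\int\rho$. Here

- $a$ is the trapping potential, shifted by a constant that fixes the mass;
- $\rho=\max(-a,0)$ is the Thomas–Fermi density, and $\mathcal D=\{\rho>0\}$ is assumed nonempty;
- $ju=\operatorname{Im}(\bar u\nabla u)$ is the current;
- $\Phi$ is the forcing, with $\Phi=\alpha(-x_2,x_1,0)$ for a rigid rotation.

We always assume that

$$a,\Phi\in C^\infty,\qquad a\ge c|x|^2-C,\qquad |\Phi|\le C(1+|x|),\qquad \nabla a\ne0\text{ on }\{a=0\}. \tag{1.2}$$

Baldo, Jerrard, Orlandi and Soner [2] proved that $ju_\varepsilon/N\rightharpoonup\rho v_*$, where $v_*$ is the unique minimizer of

$$\mathcal G(v)=\int_{\mathcal D}\rho\Big(\frac12|v|^2-\Phi\cdot v+\frac12|\nabla\times v|\Big). \tag{1.3}$$

The measure $\omega=\nabla\times v_*$ is the density of vortex lines. With axial symmetry, (1.3) reduces to a weighted Rudin–Osher–Fatemi functional. Athavale, Jerrard, Novaga and Orlandi [1] showed that its minimizer has a flat spot, which they interpret as a region that filaments do not enter.

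This interpretation concerns the limit model only. The limit does not see a family of $o(N)$ filaments, since one filament has energy of order $N$ and the total energy is of order $N^2$. We are interested in where the zeros of $u_\varepsilon$ actually lie.

Let $F=\rho(\Phi-v_*)$, extended by zero. We call *calibration* a vector field $Z$ such that

$$|Z|\le\rho\ \text{ a.e.},\qquad \nabla\times Z=2F\ \text{ in }\mathbb R^3. \tag{1.4}$$

Calibrations are the potentials of the dual obstacle problem of [2]. They need not be unique. Define the *Meissner set* and the *coincidence set* by

$$\mathcal M=\{x\in\mathcal D:\ \text{some calibration has }|Z|\le(1-c)\rho\text{ near }x\text{ for some }c>0\},\qquad \Sigma=\mathcal D\setminus\mathcal M .$$

Our main result, Theorem 6.1, states that $\mathcal M$ is never empty and that

$$|u_\varepsilon|^2\to\rho\quad\text{locally uniformly in }\mathcal M. \tag{1.5}$$

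In particular,

$$\operatorname{supp}\omega\ \subset\ \{x\in\mathcal D:\ x\text{ is a limit point of zeros of }u_\varepsilon\text{ as }\varepsilon\to0\}\ \subset\ \Sigma . \tag{1.6}$$

To our knowledge, earlier results that locate individual filaments of three-dimensional ground states concern regimes with boundedly many filaments. See [12, 14] for condensates, and [15, 16, 17] for superconductors below or near the first critical field. In two dimensions, the limiting obstacle problems are studied in [19, 4], and Contreras and Serfaty [3] confine all vortices of certain stable solutions to a neighborhood of a coincidence set. Two further difficulties appear in three dimensions. A filament may pass from $\mathcal M$ into the crowded region, so it cannot be removed locally. Moreover, the potential in (1.4) has a gauge freedom.

We handle the first difficulty by cutting all filaments along the boundary of a subset of $\mathcal M$ and reconnecting the loose ends optimally. The error of this operation is proportional to the number of filaments cut. Each repetition therefore gains a fixed power of $N$. The second difficulty is resolved by a Sard theorem for the gauge functions. In the language of weak KAM theory, $\Sigma$ is an Aubry set [8], and this theorem is the analog of a result of Fathi, Figalli and Rifford [7] on the Mather quotient in dimension three. Their result needs more regularity than we have for $F$, and we use the sign of the vorticity instead.

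Plan of the paper: in Section 2 we study calibrations and the vortex lines of (1.3).

In Section 3 we prove the Sard theorem (Proposition 3.1) and show that $\mathcal M\neq\emptyset$.

In Section 4 we prove a lemma for inserting filaments, and use it to obtain a rate of convergence to (1.3).

Section 5 contains the cutting argument (Proposition 5.1). The main theorem follows in Section 6, and in the appendix we prove the Jacobian estimate used along the way.

## 2. The vortex density model – calibrations and vortex lines

**2.1. Preliminaries.** Fix a ball $B_R\supset\overline{\mathcal D}$ and a smooth radial mollifier $\eta_s\geq 0$ supported in $B_s$. We write $\|v\|_\rho^2=\int\rho|v|^2$ and $\mathcal G_*=\mathcal G(v_*)$. Velocities and calibrations are pulled back as 1-forms, and their curls as 2-forms. Oriented curves are identified with vector measures.

Convexity and comparison with multiples of $v_*$ give

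$$\mathcal G(v)\ge\mathcal G_*+\tfrac12\|v-v_*\|_\rho^2,\qquad 2\int F\cdot v_*=\int\rho|\omega|,\qquad \mathcal G_*=-\tfrac12\|v_*\|_\rho^2. \tag{2.1}$$

Minimality also gives $2\int F\cdot\psi\le\int\rho|\nabla\times\psi|$ for all $\psi\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. Hence $\operatorname{div}F=0$, and calibrations exist by the Hahn–Banach theorem. Any two of them differ by the gradient of a Lipschitz function. Taking a countable convex combination, we fix a calibration $Z_0$ for which $|Z_0|/\rho$ is bounded away from $1$ on each compact subset of $\mathcal M$.

**Lemma 2.1.** *In $\mathcal M$ we have $\omega=0$, and $v_*$ is smooth there. For small $t>0$ there are fields $v_t\in C_c^\infty(B_R)$ and $Z_t\in C_c^\infty(\{\rho>ct\})$, with $C^3$ norms at most $t^{-C}$, such that $Z_t\to Z_0$ in $L^2$ and, with $F_t=\frac12\nabla\times Z_t$,*

$$\mathcal G(v_t)\le\mathcal G_*+Ct,\qquad |Z_t|\le(1+Ct)\rho,\qquad \int_{\mathcal D}\frac{|F_t-F|^2}{\rho}\le C\sqrt t. \tag{2.2}$$

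*On each compact subset of $\mathcal M$, we have $|Z_t|\le(1-c)\rho$ and $|F_t-F|\le Ct$ for small $t$.*

*Proof.* Let $\Psi_t$ be the flow of a compactly supported field equal to $-\nabla a$ near $\overline{\mathcal D}$. By (1.2),

$$\rho(\Psi_t(x)+y)\ge(1-Ct)\rho(x)+ct\qquad\text{if }\operatorname{dist}(x,\mathcal D)\le t^2,\ |y|\le t^2.$$

Let $v_t$ be $\Psi_t^*(v_**\eta_{t^2})$ times a cutoff that equals $1$ on $\mathcal D$ and is supported in its $t^2$-neighborhood. Let $Z_t=\eta_{t^2}*\Psi_{-t}^*Z_0$. The bounds on $\mathcal G(v_t)$ and $|Z_t|$ follow from the last display and Jensen's inequality.

Write $F_t=TF=\rho(\Phi-\tilde v)$, where $T=\eta_{t^2}*\Psi_{-t}^*$ acts on 2-forms. We have $|T(\rho\Phi)-\rho\Phi|\le C\min(t,\rho)$, and Jensen's inequality gives $\int|T(\rho v_*)|^2/\rho\le(1+Ct)\|v_*\|_\rho^2$. Thus $\|\tilde v\|_\rho^2\le\|v_*\|_\rho^2+C\sqrt t$. Also

$$2\int F_t\cdot v_*=\int Z_t\cdot\omega\le(1+Ct)\,2\int F\cdot v_*,$$

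so $\int\rho(v_*-\tilde v)\cdot v_*\le Ct$. Together these give $\|\tilde v-v_*\|^2_\rho\le C\sqrt t$, which completes (2.2).

It follows that $\int Z_t\cdot\omega\to\int\rho|\omega|$. In view of the bound on $|Z_t|$,

$$\int\chi\,Z_t\cdot\omega\to\int\chi\rho|\omega|\qquad\text{for all }\chi\in C_c^\infty(\mathcal D). \tag{2.3}$$

Hence $\omega=0$ in $\mathcal M$. Since $\operatorname{div}F=0$, elliptic regularity shows that $v_*$ is smooth there, and the bound on $|F_t-F|$ follows. □

**Lemma 2.2.** *If $X$ is a smooth vector field tangent to $\partial\mathcal D$, then $\|(X\cdot\nabla)v_*\|_\rho<\infty$. In particular $v_*\in H^1_{loc}(\mathcal D)\subset L^6_{loc}(\mathcal D)$.*

*Proof.* Let $\Psi_t$ be the flow of $X$. The ratio $\rho\circ\Psi_{-t}/\rho$ is smooth up to $\partial\mathcal D$. A change of variables therefore shows that $t\mapsto\mathcal G(\Psi_t^*v_*)$ is smooth. It is minimal at $t=0$, so (2.1) gives $\|\Psi_t^*v_*-v_*\|_\rho\le C|t|$. □

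If $X$ is supported in a ball $B\Subset\mathcal D$, the constant depends only on $X$, the $C^2(B)$ norms of $\rho$ and $\Phi$, and $\int_B(|v_*|^2+|\omega|)$. We also note that $\operatorname{div}v_*\in L^6_{loc}$. The Biot–Savart formula then gives, on any smaller concentric ball,

$$|v_*(x)|\le C+C\int_B\frac{d|\omega|(y)}{|x-y|^2}. \tag{2.4}$$

**2.2. Vortex lines.** In a ball $B\Subset\mathcal D$, a calibration can be written $Z=P+\nabla\zeta$, with $P\in W^{1,6}(B)\subset C^{1/2}$ and $\zeta$ Lipschitz. The *action* of a Lipschitz curve $\gamma$ from $x$ to $y$ in $B$ is

$$\mathcal A_Z(\gamma)=\int_\gamma\rho\,ds-\int_\gamma P-\zeta(y)+\zeta(x)=\lim_{r\to0}\Big(\int_\gamma\rho\,ds-\int_\gamma Z*\eta_r\Big)\ \ge0 .$$

**Lemma 2.3.** *There is a continuous unit vector field $\tau$ on $\Sigma$ such that $\omega=\tau|\omega|$ and, for every calibration $Z=P+\nabla\zeta$ and every $x\in\Sigma$:*

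1. *there is a $C^1$ curve $\gamma:[-\ell,\ell]\to\Sigma$, $\ell>0$, with $\gamma(0)=x$, $\gamma'=\tau(\gamma)$ and $\mathcal A_Z(\gamma)=\mathcal A_{Z_0}(\gamma)=0$;*
2. *$\zeta$ is differentiable at $x$, and $P(x)+\nabla\zeta(x)=\rho(x)\tau(x)$.*

*The local modulus of continuity of $\tau$ depends only on local bounds for $\rho$, $1/\rho$, $\nabla\rho$ and $\|F\|_{L^6}$.*

*Proof.* Call $\phi$ a subsolution if $|Z+\nabla\phi|\le\rho$. Constants are subsolutions, and so are maxima and minima of subsolutions. Choose $\ell$ so that $|P-P(x)|\le\rho/2$ in $\bar B_\ell(x)$, and set

$$\psi(y)=\zeta(x)-\zeta(y)-P(x)\cdot(y-x).$$

Then $|Z+\nabla\psi|\le\rho/2$ in this ball. A curve from $x$ to $y$ in the ball has action at least $c\,\mathrm{length}+\psi(y)$. So the least such action $D(y)$ is attained, and $D$ is a subsolution.

Suppose that $D\ge2\theta>0$ on $\partial B_\ell(x)$. Then $\min\{\theta,\max(D,\psi+\theta/2)\}$, extended by $\theta$, is a global subsolution equal to $\psi+\theta/2$ near $x$. This contradicts $x\in\Sigma$. Hence a curve of zero action joins $x$ to $\partial B_\ell(x)$. The symmetric argument gives a curve of zero action from $\partial B_\ell(x)$ to $x$. Let $\gamma$ be their concatenation, parametrized by arclength.

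Comparing an arc of $\gamma$ of length $\lambda$ with its chord, we find that the chord has length at least $\lambda-C\lambda^{3/2}$. By Campanato's criterion, $\gamma\in C^{1,1/4}$. Next, the segments $[\gamma(-\lambda),y]$ and $[y,\gamma(\lambda)]$ have nonnegative action, while $\gamma$ has zero action. For $|y-x|\le\lambda/4$ this yields

$$|\psi(y)+\rho(x)\gamma'(0)\cdot(y-x)|\le C\big(|y-x|\lambda^{1/4}+|y-x|^2/\lambda+\lambda^{3/2}\big).$$

With $\lambda=|y-x|^{4/5}$, the right side is $C|y-x|^{6/5}$. This proves (2) with $\tau(x)=\gamma'(0)$. Comparing the expansions at two points shows that $\tau\in C^{1/5}_{loc}(\Sigma)$, with the stated dependence.

A curve of zero action for $(Z+Z_0)/2$ has zero action for both $Z$ and $Z_0$, and so it avoids $\mathcal M$. This proves (1) and shows that $\tau$ does not depend on $Z$.

Finally, integration by parts shows that $\int\chi\,(Z_0*\eta_t)\cdot\omega$ has the same limit as the left side of (2.3). By (2), $Z_0*\eta_t\to\rho\tau$ at every point of $\Sigma$. Hence $\omega=\tau|\omega|$. □

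## 3. The coincidence set

The difference of two calibrations vanishes on $\Sigma$. We need the corresponding Sard theorem.

**Proposition 3.1.** *If $Z_0+\nabla\phi$ is a calibration, then $\phi(\mathbb R^3\setminus\mathcal M)$ has Lebesgue measure zero.*

*Proof.* Outside $\mathcal D$ the function $\phi$ takes finitely many values. Fix $x\in\Sigma$, and let $\gamma$ be given by Lemma 2.3 for $Z=Z_0+\nabla\phi$. Then $\phi$ is constant on $\gamma$. Decreasing $\ell$, we may assume $B_{4\ell}(x)\Subset\mathcal D$ and $|\tau-\tau(x)|\le1/10$ on $\Sigma\cap B_{4\ell}(x)$.

**Step 1.** We claim that, for $I=[-\ell/4,\ell/4]$ and small $r$,

$$\frac1{|B_r|}\int_I\int_{B_r}|\nabla\phi(\gamma(s)+y)|^2\,dy\,ds\le Cr^2. \tag{3.1}$$

Let $\chi:[-\ell,\ell]\to[0,1]$ be Lipschitz and vanish at the endpoints, and put $\gamma_y=\gamma+\chi y$. The actions of $\gamma_y$ for $Z$ and $Z_0$ coincide, and we denote them by $\mathcal A(\gamma_y)$. Write

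$$[g]_r(p)=\frac1{|B_1|}\int_{B_1}(1-|z|^2)\,g(p+rz)\,dz .$$

Stokes' theorem and integration by parts give

$$\frac d{d\lambda}\int_{\gamma_{\lambda y}}P=2\int\chi\,\gamma'\cdot\big(F(\gamma_{\lambda y})\times y\big)\,ds,\qquad \frac1{|B_r|}\int_{B_r}F(p+\lambda y)\times y\,dy=-\frac{\lambda r^2}2[\nabla\times F]_{\lambda r}(p).$$

We use the first identity only after integration in $\lambda$ and $y$, where it is justified by mollifying $P$. The weighted length of $\gamma_y$ is smooth in $y$, so its mean over $B_r$ differs from that of $\gamma$ by $O(r^2)$. Moreover,

$$\nabla\times F=-\rho\tau|\omega|+\rho\nabla\times\Phi+\nabla\rho\times(\Phi-v_*),$$

and $\gamma'\cdot\tau\ge1/2$ near $x$. Therefore

$$\frac1{r^2|B_r|}\int_{B_r}\mathcal A(\gamma_y)\,dy+c\int_0^1\!\!\int\lambda\chi^2[|\omega|]_{\lambda\chi r}(\gamma)\,ds\,d\lambda\le C+C\int_0^1\!\!\int\lambda\chi^2[|v_*|]_{\lambda\chi r}(\gamma)\,ds\,d\lambda. \tag{3.2}$$

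We use (3.2) twice. First take $\chi=1$ on $[-3\ell/4,3\ell/4]$. Since $v_*\in L^6_{loc}$, we have $[|v_*|]_r\le Cr^{-1/2}$. Hence the $r/8$-neighborhood of $\Gamma=\gamma([-\ell/2,\ell/2])$ has $|\omega|$-measure at most $Cr^{3/2}$. It follows that $1/\operatorname{dist}(\cdot,\Gamma)$ is locally $|\omega|$-integrable. The mean of $|\cdot|^{-2}$ over any ball centered at $p$ is at most $C|p|^{-2}$. So (2.4) shows that $\sup_{r<\ell}[|v_*|]_r$ is integrable along $\Gamma$.

Now take $\chi$ supported in $[-\ell/2,\ell/2]$ and equal to $1$ on $I$. The right side of (3.2) is then bounded. For $Z'\in\{Z_0,Z\}$ and a.e. $y$,

$$\mathcal A(\gamma_y)\ge\int_I(\rho-Z'\cdot\gamma')\,ds\ge\int_I\frac{|Z'-\rho\gamma'|^2}{2\rho}\,ds,$$

where $\rho$ and $Z'$ are evaluated at $\gamma+y$. This proves (3.1).

**Step 2.** Let $b=\phi(x)$. Let $\pi_r$ be the measure against which $|\nabla\phi|^2$ is integrated in (3.1). It has mass $|I|$ and density at most $Cr^{-2}$. We have

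$$m(r):=\int|\nabla\phi|\,d\pi_r\le Cr,\qquad \int|\phi-b|\,d\pi_r\le\int_0^rm\le Cr^2. \tag{3.3}$$

For $E\subset\mathcal D$, let $g_E$ be the upper density of the image under $\phi$ of Lebesgue measure on $E$. Then $\int_{\mathbb R}g_E\le|E|$.

Suppose first that $m(r)=o(r)$. By (3.3), $|\phi-b|=o(r^2)$ on a set of volume at least $cr^2$. Thus $g_{\mathcal D}(b)=\infty$, which happens only for a null set of values $b$.

Otherwise $m(r)\ge c_1r$ along a sequence $r\to0$. By (3.1) and (3.3), the set $\{|\phi-b|>\Lambda r^2\}$ contributes at most $Cr\Lambda^{-1/2}$ to $m(r)$. Fix $\Lambda$ large. By (3.1) and the Cauchy–Schwarz inequality, the set $\{\nabla\phi\ne0,\ |\phi-b|\le\Lambda r^2\}$ has $\pi_r$-measure at least $c$. Its intersection with $\operatorname{supp}\pi_r$ thus has volume at least $cr^2$.

Since $\nabla\phi=0$ on $\Sigma$, this intersection lies in $E_\theta=\{z\in\mathcal M:\operatorname{dist}(z,\Sigma)<\theta\}$ once $r<\theta$. Hence $\inf_\theta g_{E_\theta}(b)>0$. As $|E_\theta|\to0$, this too happens only for a null set of values $b$. □

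The next corollary makes an approximate calibration strict on a compact part of $\mathcal M$ without changing it near $\Sigma$. A related truncation argument appears in [20].

**Corollary 3.2.** *For each compact $\mathcal K\subset\mathcal M$ there are a compact set $\mathcal K'$, with $\mathcal K\subset\mathcal K'\subset\mathcal M$, and $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$ and $0<t\le\kappa^2$, and suppose that*

$$|Z_t+\nabla\phi|\le\rho+2\kappa\quad\text{in }B_R. \tag{3.4}$$

*Then some $\tilde\phi$ satisfying (3.4) vanishes on $\mathcal K$ and has $\nabla\tilde\phi=\nabla\phi$ outside $\mathcal K'$.*

*Proof.* Choose $c,\theta>0$ so that $d=\min\{\theta,c\operatorname{dist}(\cdot,\mathcal K)\}$ satisfies $\{d<\theta\}\Subset\mathcal M$, and $|Z_t|+c\le\rho$ on that set for small $t$. Both $d$ and the constants satisfy (3.4) when $\kappa$ is small.

If the claim fails, there are counterexamples $\phi_n$ with $\kappa_n\to0$, for compact sets $\mathcal K'_n$ exhausting $\mathcal M$. After subtracting constants and passing to a subsequence, $\phi_n\to\phi$ uniformly, and $Z_0+\nabla\phi$ is a calibration. By Proposition 3.1, the compact set $\phi(\bar B_R\setminus\mathcal M)$ has an open neighborhood $I$ with $|I|<\theta$. For large $n$ we have $\phi_n\in I$ outside $\mathcal K_n'$.

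Put $T(b)=|I\cap(-\infty,b)|$. Then $\min(T\circ\phi_n,d)$ has all the required properties, a contradiction. □

**Proposition 3.3.** *The closure of $\mathcal M$ meets every connected component of $\partial\mathcal D$.*

*Proof.* Suppose that it misses a component $S$. Then $Z_0=\rho\tau$ in $\mathcal D$ near $S$. Use normal coordinates $(p,d)\in S\times(0,d_0)$. By Lemma 2.2, the function $e(d)=d\,\|v_*(\cdot,d)\|_{H^1(S)}^2$ is integrable. Hence, for every $\Lambda>1$,

$$\liminf_{r\to0}\ |\log r|\int_{r/\Lambda}^{\Lambda r}e=0 .$$

On a disc of radius $r$ in $S$, Trudinger's inequality gives $\int|g|^2\le Cr^2|\log r|\,\|g\|^2_{H^1(S)}$. A diagonal argument therefore gives $r_n\to0$ with the following property. For any $p_n\in S$, after rotating the inner normal at $p_n$ to $e_3$, the fields $v_n=r_nv_*(p_n+r_n\,\cdot)$ tend to $0$ in $L^2_{loc}(\{x_3>0\})$.

The field $v_n$ minimizes (1.3) with data $\rho_n=\rho(p_n+r_n\,\cdot)/r_n$ and $\Phi_n=r_n\Phi(p_n+r_n\,\cdot)$. Along a subsequence, these converge smoothly to $cx_3$ and $0$. Comparison with $(1-\chi)v_n$, for cutoffs $\chi$, bounds the local mass of $\nabla\times v_n$. By Lemmas 2.2 and 2.3, the rescaled fields $\tau$ are equicontinuous. Any limit $\tau_\infty$ is a continuous unit field with $x_3\tau_\infty=\nabla\zeta$. We may normalize $\zeta=0$ on $\{x_3=0\}$, so that $|\zeta|\le x_3^2/2$.

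Integral curves of $\tau_\infty$ minimize $\int x_3\,ds$. They are thus vertical lines or catenaries $x_3(s)=\sqrt{b^2+s^2}$, $s\in\mathbb R$, with $b>0$. On a catenary, $\zeta$ would increase between $-s$ and $s$ by

$$s\sqrt{b^2+s^2}+b^2\operatorname{arsinh}(s/b).$$

This exceeds $b^2+s^2$ for large $s$, contradicting the bound on $\zeta$. So $\tau_\infty$ is vertical.

Since the points $p_n$ were arbitrary, for large $n$ we have $|\tau\cdot\nabla d|>1/2$ in a thin shell around the connected surface $\{d=r_n\}$. The sign of $\tau\cdot\nabla d$ is constant there. Adding to $Z_0$ a small multiple of $\chi(d)\nabla d$ of the opposite sign, with $\chi\ge0$ supported in the shell, gives a calibration that is strict where $\chi>0$. This is a contradiction. □

## 4. Energy estimates for ground states

From now on $\varepsilon$ is small, $u=u_\varepsilon$, and $w=u/\sqrt\rho$ in $\mathcal D$. A quantity is *negligible* if it is $O(\varepsilon^c)$ for some $c>0$. The letter $K$ denotes a fixed exponent, as large as we wish. Constants may depend on $K$ and on fixed sets, but never on $\varepsilon$. We set

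$$Q(u)=\int|\nabla u|^2+\varepsilon^{-2}\big((|u|^2-\rho)^2+a^+|u|^2\big),\qquad Jw=\tfrac12\nabla\times jw,\qquad \nabla_h=\nabla-ih .$$

The minimizer is smooth and, for a multiplier $\mu_\varepsilon$, satisfies

$$-\Delta u+iN(2\Phi\cdot\nabla u+u\operatorname{div}\Phi)+\varepsilon^{-2}(|u|^2+a-\mu_\varepsilon)u=0 . \tag{4.1}$$

In particular $\operatorname{div}(ju-N|u|^2\Phi)=0$.

**Lemma 4.1.** *We have $Q(u)\le CN^2$ and $|u|^2\le\rho+C\varepsilon^{2/3}$. For smooth open $O\subset\mathcal D$,*

$$|\mu_\varepsilon|+\Big|\int_O(|u|^2-\rho)\Big|\le C\varepsilon^{6/5}N^2, \tag{4.2}$$

*where $C$ depends on $O$ only through $\sup_t t^{-1}|O\cap\{\operatorname{dist}(\cdot,\partial O)<t\}|$. If $Q(\tilde u)\le N^K$ and $\varepsilon^{-1}\int(|\tilde u|^2-\rho)$ is negligible, then $\mathcal G_\varepsilon(u)\le\mathcal G_\varepsilon(\tilde u)$ up to a negligible term.*

*Proof.* The last statement follows by multiplying $\tilde u$ by the constant that restores the mass. It applies to $u_0=\rho/\sqrt{\rho+\varepsilon^2}$, for which $Q(u_0)\le CN$. Since $|\Phi|^2\le C(1+a^+)$, Young's inequality gives $Q(u)\le CN^2$.

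Testing (4.1) with $u$ gives $|\mu_\varepsilon|\le C\varepsilon N$. Hence $\varepsilon^2\Delta|u|^2\ge2|u|^2(|u|^2-\rho-C\varepsilon N)$. In a ball of radius $\varepsilon^{2/3}$ about $x_0$, the function $g=(|u|^2-\rho(x_0)-C\varepsilon^{2/3})^+$ thus satisfies $\varepsilon^2\Delta g\ge2g^2$. The Keller–Osserman barrier gives $g(x_0)\le C\varepsilon^{2/3}$.

Let $p=|u|^2-\rho$. Testing (4.1) with $\phi u$, where $\phi$ is supported in $\mathcal D$, gives

$$\Big|\int(p-\mu_\varepsilon)\rho\phi\Big|\le C\varepsilon^2N^2\|\phi\|_{C^1}.$$

Let $\rho\phi$ be a cutoff of $O$ at distance $t=\varepsilon^{2/5}$ from $\partial O$. Then

$$\Big|\int_O(p-\mu_\varepsilon)\Big|\le C\varepsilon^2N^2t^{-2}+C\varepsilon Nt^{1/2}\le C\varepsilon^{6/5}N^2 .$$

Splitting $\mathcal D^c$ at $\{a=t\}$ gives the same bound for $\int_{\mathcal D^c}|u|^2=-\int_{\mathcal D}p$. Taking first $O=\mathcal D$, we obtain (4.2). □

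The next lemma is a form of the Jacobian estimate of [11, 19]. Its proof is deferred to the appendix.

**Lemma 4.2.** *Let $w$ be any smooth complex function on an open set $\mathcal O\subset B_R$, with $|w|\le2$ and $\int_{\mathcal O}|\nabla w|^2+\varepsilon^{-2}(1-|w|^2)^2\le N^K$. Let $\psi$ be a vector field supported in $\mathcal O$, at distance at least $N^{-K}$ from $\partial\mathcal O$, with $\|\psi\|_{C^{1/7}}\le N^K$. Then*

$$N\Big|\int\psi\cdot Jw\Big|\le\Big(1+C\frac{\log N}N\Big)\frac12\int_{\{|\nabla w|>N^K\}}|\psi||\nabla w|^2+N^{-K}.$$

*If $w$ has no zeros, the integral on the right may be omitted.*

When $K\ge2$ and $|h|\le CN$, we may replace $|\nabla w|^2$ by $|\nabla_hw|^2$ in the integrand.

Let $\mathsf B=\nabla\times(-\Delta)^{-1}$ be the Biot–Savart operator. Recall that if the curl of an $L^1_{loc}$ field on $\mathbb R^3$ is $2\pi$ times a finite sum of closed Lipschitz curves, then that field equals $jV$ for some $V\in W^{1,1}_{loc}(\mathbb R^3;S^1)$. We insert filaments at random positions, so that the existing vortices need not be located.

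**Lemma 4.3.** *Let $S$ be a smooth closed surface, possibly empty, and compute all energies in $\mathbb R^3\setminus S$. Assume that*

$$|u_1|^2\le\rho+C\varepsilon^{2/3},\qquad Q(u_1)+\|Y_0\|_{L^2}+\|Y_0\|_{L^{21/10}}\le N^K .$$

*Let $\nu=\sum_{i=1}^M\sigma_i$ be a sum of $M\le N^K$ oriented segments in $B_{R+1}$. Let $N^{-K}\le s\le1$ and $\bar Y=Y_0+2\pi\mathsf B\nu*\eta_s$.*

*Then there are a polygonal chain $\nu'$ with $\partial\nu'=\partial\nu$, and a Lipschitz function $0\le f\le1$ with $|\{f<1\}|\le\varepsilon^2N^C$, having the following property. If $|V|=1$ and $jV=Y_0+2\pi\mathsf B\nu'$ off $S$, then $Q(fVu_1)\le N^C$ and, up to a negligible term,*

$$\mathcal G_\varepsilon(fVu_1)\le\mathcal G_\varepsilon(u_1)+\int\Big[(ju_1-N\rho\Phi)\cdot\bar Y+\frac\rho2|\bar Y|^2\Big]+\pi N\sum_i\int_{\sigma_i}\rho\,ds+C\sum_i|\sigma_i|+CMN\sqrt s .$$

*Proof.* For a segment $\sigma$, put $Y_\sigma=2\pi\mathsf B\sigma$ and $d_\sigma=\operatorname{dist}(\cdot,\sigma)$. We have $|Y_\sigma|\le1/d_\sigma$ in the slab over $\sigma$, and $|Y_\sigma|\le C\min(1/d_\sigma,|\sigma|/d_\sigma^2)$ everywhere. With $\rho_1=\rho+C\varepsilon^{2/3}$, it follows that

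$$\int_{\{d_\sigma>\varepsilon\}}\rho_1|Y_\sigma|^2\le2\pi N\int_\sigma\rho\,ds+C|\sigma|. \tag{4.3}$$

Let $y_i$ be independent random vectors with density $\eta_s$. Define $\nu'$ by replacing $\sigma_i=[a_i,b_i]$ with

$$[a_i,a_i+y_i]+[a_i+y_i,b_i+y_i]+[b_i+y_i,b_i].$$

Let $X_i$ be the sum of the fields $Y_\sigma$ of these three segments, and $Y=Y_0+\sum X_i$. The expectation of each connecting segment is a radial vector field, which has no curl. Hence $\mathbb EY=\bar Y$.

Let $d$ be the distance to the union of all the new segments. Put $T=\{d<3\varepsilon\}$ and $f=\sin\min\{\pi/2,(d/\varepsilon-1)^+\}$. Since $|\nabla f|^2\le(1-f^2)/\varepsilon^2$, we have $|\nabla(fu_1)|^2\le|\nabla u_1|^2+C\varepsilon^{-2}1_T$. Thus, up to a negligible term,

$$\mathcal G_\varepsilon(fVu_1)\le\mathcal G_\varepsilon(u_1)+\int f^2(ju_1-N|u_1|^2\Phi)\cdot Y+\frac12\int\rho_1f^2|Y|^2+C\sum_i(|\sigma_i|+s). \tag{4.4}$$

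Let $\hat X_i$ be the sum of the absolute values of the three fields in $X_i$. Since inverse distance to the power $3/2$ is locally integrable in two dimensions,

$$\big(\mathbb E\hat X_i(x)^{3/2}\big)^{2/3}\le C\big(s^{-1}+|x-a_i|^{-1}+|x-b_i|^{-1}\big).$$

The right side lies in $L^{5/2}_{loc}$. Hölder's inequality gives $\|\mathbb E(1_T\hat X_i)\|_{L^2}\le Cs^{-1}(\mathbb E|T|)^{1/10}$, which is negligible. So is $\|1_TY_0\|_{L^2}$. The first integral in (4.4) therefore has expectation $\int(ju_1-N\rho\Phi)\cdot\bar Y$, up to a negligible term.

Define $X_i^\varepsilon$ by setting each of the three fields to zero within distance $\varepsilon$ of its own segment. Then $f|Y|\le|Y_0+\sum X_i^\varepsilon|$. By independence, and up to a negligible term,

$$\mathbb E\int\rho_1f^2|Y|^2\le\int\rho|\bar Y|^2+\sum_i\mathbb E\int\rho_1|X_i^\varepsilon|^2 .$$

By (4.3) and the triangle inequality, the $i$-th summand is at most $2\pi N\int_{\sigma_i}\rho\,ds+C|\sigma_i|+CN\sqrt s$. It remains to choose $(y_i)$ for which the right side of (4.4) does not exceed its mean. The bound on $Q$ holds for every choice. □

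For a real vector field $h$ and a set $U\Subset\mathcal D$, define

$$E_h(U)=\int_U\frac\rho2|\nabla_hw|^2+\frac{\rho^2}{4\varepsilon^2}(1-|w|^2)^2 .$$

**Proposition 4.4.** *There is $\delta\in(0,1/8]$ such that $|\mathcal G_\varepsilon(u)-N^2\mathcal G_*|\le CN^{2-2\delta}$ and*

$$E_{Nv_*}(U)\le CN^{2-2\delta}\qquad\text{for every }U\Subset\mathcal M. \tag{4.5}$$

*Moreover, for every $K$ and every vector field $Y$,*

$$\Big|\int(ju-N\rho v_*)\cdot Y\Big|\le CN^{1-\delta}\|Y\|_{L^2}+CN^{-K}\|Y\|_{L^{21/10}}. \tag{4.6}$$

*Proof.* **Step 1.** We prove the upper bound. Let $\ell=N^{-1/60}$, $s=\ell^4$ and $r^3=2\pi\ell/N$. Let $t$ be a sufficiently small positive power of $\ell$. The time-$\ell$ flow $\varphi$ of $\omega_t=\nabla\times v_t$ preserves volume.

Cover $B_R$ by lattice cubes of side $r$. As observed by Lax [13], Hall's marriage theorem gives a permutation $p$ of their centers with $|p(x)-\varphi(x)|\le Cr$. Then $\nu=\sum_x[x,p(x)]$ is a cycle with $M\le CN/\ell$ segments. Since $\varphi(x)=x+\ell\omega_t(x)+O(\ell^2t^{-C})$, comparing Riemann sums with integrals gives

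$$\pi N\sum_x\int_{[x,p(x)]}\rho\,ds\le\frac{N^2}2\int\rho|\omega_t|+CN^2\ell t^{-C},$$

$$\|2\pi\nu*\eta_s-N\omega_t\|_\infty\le CN\big(\ell t^{-C}+r\ell^{-1}s^{-4}\big)\le CN\ell t^{-C}.$$

Apply Lemma 4.3 with $u_1=\rho/\sqrt{\rho+\varepsilon^2}$ and the gradient field $Y_0=N(v_t-\mathsf B\omega_t)$. By Lemma 4.1,

$$\mathcal G_\varepsilon(u)\le N^2(\mathcal G_*+Ct+C\ell t^{-C})\le N^2\mathcal G_*+CN^{2-2\delta}.$$

**Step 2.** For large $K$, let $A=\{|\nabla u|>N^K\}\cup\{\rho<N^{-K}\}$. Let $\Pi$ be the last term of (1.1). By Lemma 4.1, $N\int_A|\Phi||ju|\to0$, and $|u|^2/\rho\le1+\varepsilon^{1/2}$ on $A^c$. Completing the square and using (2.1),

$$\mathcal G_\varepsilon(u)\ge N^2\mathcal G_*+\frac12\int_{A^c}|\nabla_{Nv_*}u|^2+\frac12\int_A|\nabla u|^2+\Pi-N\int_{A^c}F\cdot jw-1 .$$

Now take $t=1/N$. By (2.2) and Lemma 4.2 with exponent $K+2$,

$$N\int_{A^c}F\cdot jw\le N\int Z_t\cdot Jw+CN^{7/4}\le\frac12\int_A\min\Big(1,\frac{|Z_t|}\rho\Big)|\nabla u|^2+CN^{7/4},$$

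where $|Z_t|/\rho$ is taken to be $0$ outside $\mathcal D$. This proves the lower bound. Together with Step 1, it gives for $U\Subset\mathcal M$

$$\int_{A^c}|\nabla_{Nv_*}u|^2+\int_{A\cap U}|\nabla u|^2+\Pi\le CN^{2-2\delta},$$

and (4.5) follows.

On $A^c$, write $ju-N\rho v_*=\operatorname{Im}(\bar u\nabla_{Nv_*}u)+N(|u|^2-\rho)v_*$. The first term is $O(N^{1-\delta})$ in $L^2$, and the second is negligible in $L^{21/11}$. On $A$, the $L^{21/11}$ norm of $ju-N\rho v_*$ is at most $CN\||u|+\sqrt\rho\|_{L^{42}(A)}\le CN^{1-K/42}$. Since $K$ is arbitrary, (4.6) follows. □

## 5. Decay of the energy in the Meissner set

We say that $(P_\gamma)$ holds if for every open $U\Subset\mathcal M$ and all small $\varepsilon$ there is a smooth field $h$ on $U$ with

$$\nabla\times h=0,\qquad \operatorname{div}\rho(h-N\Phi)=0,\qquad |h-Nv_*|\le CN^{1-\delta},\qquad E_h(U)\le CN^\gamma .$$

By (4.5), $(P_{2-2\delta})$ holds with $h=Nv_*$.

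**Proposition 5.1.** *If $\gamma\le2-2\delta$, then $(P_\gamma)$ implies $(P_{\gamma-\delta/3})$. Consequently, $(P_\gamma)$ holds for every $\gamma\in\mathbb R$.*

*Proof.* Set

$$k=N^{\gamma-1}\le N^{1-2\delta},\qquad \kappa=N^{-\delta/3},\qquad t=1/N .$$

One may think of $k$ as a bound for the number of filaments present. Fix $U\Subset\mathcal M$ and a compact neighborhood $\mathcal K\subset\mathcal M$ of $\bar U$. Take $\mathcal K'$ from Corollary 3.2, and smooth open sets

$$\mathcal K'\subset O_0\Subset U_1\Subset U_2\Subset U_3\Subset\mathcal M .$$

Let $h_0$ be given by $(P_\gamma)$ on $U_3$.

**Step 1. Choice of $h$.** Since $W_0^{1,7/2}\subset C^{1/7}$, Lemma 4.2 gives $\|\nabla\times jw\|_{W^{-1,7/5}(U_2)}\le Ck$. By (4.1), $\operatorname{div}\rho(jw-h_0)$ is negligible in the same space.

On a bounded Lipschitz domain, the curl has closed range from $L^p$ to $W^{-1,p}$ for $1<p<\infty$, by [6, Theorem 1.1]. So there is a field $q_1$ with the same curl as $jw$ and with $\|q_1\|_{L^{7/5}(U_2)}\le Ck$. Adding the gradient of the solution of a Dirichlet problem, we also arrange that $\operatorname{div}\rho q_1=\operatorname{div}\rho(jw-h_0)$.

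Put $h=jw-q_1$. Then $h-h_0$ is curl-free, $\operatorname{div}\rho(h-h_0)=0$, and its $L^{7/5}$ norm is at most $C\sqrt{Nk}$. Interior estimates give $|h-h_0|\le C\sqrt{Nk}$ on $U_1$. Thus, on $U_1$,

$$|h-Nv_*|\le CN^{1-\delta},\qquad E_h(U_1)\le CNk,\qquad \|jw-h\|_{L^{7/5}}\le Ck. \tag{5.1}$$

We shall prove that $E_h(U)\le C\kappa Nk$.

**Step 2. Choice of the cutting surface.** We use the projection device of Hardt, Kinderlehrer and Lin [10]. For $|y|<1/4$, let $\Theta_y$ be a diffeomorphism of $\mathbb C$ that maps $y$ to $0$ and is the identity outside the disc of radius $1/2$, with uniform bi-Lipschitz bounds. Put $W=\Theta_y(w)/|\Theta_y(w)|$.

Where $|w|\ge1/2$, we have $|jW-jw|\le C|1-|w|^2||\nabla w|$. The remaining set has negligible volume, and there $|\nabla W|\le C|\nabla w|/|w-y|$. Averaging in $y$ and using the coarea formula, we find a regular value $y$ such that $jW-jw$ is negligible in $L^{7/5}(U_1)$ and $\nu_0=w^{-1}(y)\cap U_1$ has length at most $CN^2$. Write $\Theta=\Theta_y$ and $q=jW-h$. With the natural orientation, $\nabla\times q=2\pi\nu_0$.

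Let $O\Subset U_1$ be an outer parallel set of $O_0$, and let $L_r=U_1\cap\{\operatorname{dist}(\cdot,\partial O)<r\}$. By Sard's theorem, Fubini's theorem and the one-dimensional maximal inequality, we can choose $O$ so that $\partial O$ is transversal to $\nu_0$ and

$$\|q\|_{L^{7/5}(\partial O)}\le Ck,\qquad E_h(L_r)\le CNkr,\qquad |\nu_0|(L_r)\le CN^2r\quad\text{for all }r>0. \tag{5.2}$$

The distance defining $O$ ranges in a fixed small interval, so geometric constants are uniform.

Let $\sigma=\nu_0\llcorner O$. Then $\partial\sigma=\sum_{i=1}^n(\delta_{b_i}-\delta_{a_i})$, with $n\le CN^2$. If $\mathbf n$ is the outer normal,

$$\nabla\times(1_Oq)=2\pi\sigma-\beta,\qquad \beta=(\mathbf n\times q)\,\mathcal H^2\llcorner\partial O .$$

By duality with the trace embeddings $H^1\to L^4(\partial O)$ and $W^{1,21/11}\to L^{7/2}(\partial O)$,

$$\|\mathsf B\beta\|_{L^2}+\|\mathsf B\beta\|_{L^{21/10}}\le Ck. \tag{5.3}$$

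Finally, for every $K$ and every field $\psi$ with $\|\psi\|_{C^1}\le N^K$,

$$\pi N\Big|\int_\sigma\psi\Big|\le\frac{1+\kappa}2\int_O|\psi||\nabla_hw|^2+N^{-K}. \tag{5.4}$$

Indeed, by (5.2) we may cut off $\psi$ in a layer $L_r$, where $r$ is a much higher power of $1/N$. We then replace $\pi\nu_0$ by $Jw$, with negligible error, and apply Lemma 4.2.

**Step 3. Reconnecting the loose ends.** Let $r$ be a power of $1/N$ with $N^3\sqrt r\le k$. Suppose that $\phi$ is $1$-Lipschitz and $|\phi|\le r$. Mollify $\phi$ at a much smaller scale, cut it off outside $L_r$, and apply (5.4) to the gradient. By (5.2), $\langle\partial\sigma,\phi\rangle\le Ckr$. Kantorovich duality for the metric $\min(|x-y|,r)$ now shows that, after relabeling, at most $Ck$ pairs have $|a_i-b_i|>r$.

For curves in $\bar B_R$, define

$$\mathcal A(\Gamma)=\int_\Gamma(\rho+2\kappa)\,ds-\int_\Gamma Z_t .$$

Its integrand lies between $\kappa$ and $C$. Let $D(x,y)$ be the least action from $x$ to $y$. Keep the short pairs, and rematch the long ones so as to minimize $\sum D(a_i,b_i)$. By the duality for minimal connections (compare [9, 18]), there is a function $\phi$ with $\phi(y)-\phi(x)\le D(x,y)$ and with equality on the rematched pairs. This $\phi$ satisfies (3.4). The short pairs contribute $O(nr)$, so

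$$\sum_iD(a_i,b_i)\le\langle\partial\sigma,\phi\rangle+C\kappa k,\qquad \sum_i|a_i-b_i|^{1/2}\le Ck .$$

Join each pair by a minimizing curve. Divide each curve into $N^{K_1}$ arcs of equal length (rounding up), and let $\nu$ be the sum of the inscribed polygons. For $K_1$ large,

$$\mathcal A(\nu)\le\langle\partial\sigma,\phi\rangle+C\kappa k,\qquad \mathrm{length}(\nu)\le Ck/\kappa. \tag{5.5}$$

Here action and length are summed over the segments. Let $M$ be their number, and choose a power $s$ of $1/N$ with $MN\sqrt s\le k$ and $N\|F_t-F_t*\eta_s\|_\infty\le 1$.

Every subarc of a minimizing curve has length at most $C/\kappa$ times its chord. Hence each polygon $\Gamma$ has length at most $C\varrho/\kappa$ in any ball of radius $\varrho$, and

$$\|\mathsf B\Gamma*\eta_s\|_{L^2}^2\le C\iint\frac{d|\Gamma|(x)\,d|\Gamma|(y)}{|x-y|+s}\le C\kappa^{-2}|a_i-b_i|\log N .$$

With (5.3), the field $Y_1=2\pi\mathsf B\nu*\eta_s-\mathsf B\beta$ satisfies

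$$\|Y_1\|_{L^2}\le C\kappa^{-1}k\sqrt{\log N},\qquad \|Y_1\|_{L^{21/10}}\le N^C. \tag{5.6}$$

**Step 4. The competitor.** Let $\chi$ be a cutoff supported in $L_{\sqrt\varepsilon}$, equal to $1$ near $\partial O$, with $|\nabla\chi|\le C\varepsilon^{-1/2}$. Define

$$u_1=\begin{cases}u+\sqrt\rho\,\chi\,(\Theta(w)-w)&\text{outside }O,\\ \sqrt\rho\,\big(1+\chi(|\Theta(w)|-1)\big)&\text{in }O.\end{cases}$$

By (5.2), the terms containing $\chi$ have a negligible effect on the energy. In $O$ we use the identities

$$\tfrac12|\nabla u|^2=\tfrac\rho2|\nabla w|^2+\tfrac12|\nabla\sqrt\rho|^2|w|^2+\tfrac14\nabla\rho\cdot\nabla(|w|^2-1),$$

$$\tfrac12|\nabla w|^2=\tfrac12|\nabla_hw|^2+h\cdot jw-\tfrac12|h|^2|w|^2 .$$

The integral over $O$ of $\nabla\rho\cdot\nabla(|w|^2-1)$ is negligible, as one sees by inserting $1-\chi$ and integrating by parts. Hence, up to a negligible term,

$$\mathcal G_\varepsilon(u_1)=\mathcal G_\varepsilon(u)-E_h(O)-\int_O\rho\Big[(h-N\Phi)\cdot q+\frac12|h|^2-N\Phi\cdot h\Big]. \tag{5.7}$$

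Apply Lemma 4.3 with $S=\partial O$ and $Y_0=1_Oh-\mathsf B\beta$, so that $\bar Y=1_Oh+Y_1$. The measure $2\pi\nu'-\beta$ is divergence-free. The field $\mathsf B(2\pi\nu'-\beta)-1_Oq$ therefore has curl $2\pi(\nu'-\sigma)$, and so it equals $jV_0$ for a unimodular $V_0$.

Set $V=V_0$ outside $O$ and $V=WV_0$ in $O$. Then $jV=Y_0+2\pi\mathsf B\nu'$ off $\partial O$. On both sides of $\partial O$, and near it, $Vu_1=\sqrt\rho\,\Theta(w)V_0$. Hence $\tilde u=fVu_1\in H^1(\mathbb R^3)$. By (4.2), $\varepsilon^{-1}\int(|\tilde u|^2-\rho)$ is negligible.

**Step 5. Comparison.** Lemmas 4.1 and 4.3, together with (5.7), give

$$\begin{aligned}E_h(O)\le{}&-\int_O\rho(h-N\Phi)\cdot q+\int(1_{O^c}\,ju+1_O\,\rho h-N\rho\Phi)\cdot Y_1\\&+C\|Y_1\|_{L^2}^2+\pi N\int_\nu\rho\,ds+Ck/\kappa .\end{aligned}$$

In the first two integrals, replace the factors multiplying $q$ and $Y_1$ by $-NF_t$. By (4.6), (5.1), (5.6) and Lemma 2.1, the error is at most

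$$CN^{1-\delta}\kappa^{-1}k\sqrt{\log N}\le C\kappa Nk .$$

Since $k\le N^{1-2\delta}$, also $\|Y_1\|_{L^2}^2\le C\kappa Nk$. By the choice of $s$, we may then replace $Y_1$ by $\mathsf B(2\pi\nu-\beta)$ in the integral against $F_t$. As $2F_t=\nabla\times Z_t$,

$$\int F_t\cdot\big(1_Oq-\mathsf B(2\pi\nu-\beta)\big)=\pi\int_\sigma Z_t-\pi\int_\nu Z_t .$$

Using (5.5), we arrive at

$$E_h(O)\le\pi N\Big(\int_\sigma Z_t+\langle\partial\sigma,\phi\rangle\Big)+C\kappa Nk. \tag{5.8}$$

Let $\tilde\phi$ be given by Corollary 3.2. The difference $\phi-\tilde\phi$ is locally constant near $\partial O$, and $2\pi\operatorname{div}\sigma=\operatorname{div}\beta$ with $\beta$ supported on $\partial O$. Therefore $\langle\partial\sigma,\phi\rangle=\langle\partial\sigma,\tilde\phi\rangle$.

Mollifying $\tilde\phi$ at scale $r$ changes this pairing by $O(nr)$. The field $\psi=Z_t+\nabla\tilde\phi*\eta_r$ satisfies $|\psi|\le(1+C\kappa)\rho$ on $O$ and $|\psi|\le(1-c)\rho$ on $U$. So (5.4) and (5.8) give

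$$E_h(O)\le(1+C\kappa)E_h(O)-cE_h(U)+C\kappa Nk .$$

Since $E_h(O)\le CNk$, we conclude that $E_h(U)\le C\kappa Nk$. □

## 6. Applications to rotating condensates

**Theorem 6.1.** *Assume (1.2), and let $u_\varepsilon$ be any family of minimizers of (1.1) under the mass constraint.*

1. *The Meissner set $\mathcal M$ is open and nonempty, and its closure meets every component of $\partial\mathcal D$.*
2. *On every compact subset of $\mathcal M$, $|u_\varepsilon|^2\to\rho$ uniformly. In particular, $u_\varepsilon$ has no zeros there for small $\varepsilon$.*
3. *Every neighborhood of a point of $\operatorname{supp}\omega$ contains a zero of $u_\varepsilon$ for all small $\varepsilon$.*
4. *For some $\delta>0$, $\ \mathcal G_\varepsilon(u_\varepsilon)=|\log\varepsilon|^2\min\mathcal G+O(|\log\varepsilon|^{2-2\delta})$.*

*Proof.* Conclusions (1) and (4) are Propositions 3.3 and 4.4.

To prove (2), let $x$ range in a compact subset of $\mathcal M$. Near $x$, the function $z=u/\sqrt{\rho+\mu_\varepsilon}$ satisfies

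$$\big|-\Delta z+\varepsilon^{-2}(\rho+\mu_\varepsilon)(|z|^2-1)z\big|\le CN(1+|\nabla z|).$$

Elliptic estimates at scale $\varepsilon$ give $|\nabla z|\le C/\varepsilon$. Set

$$\theta(r)=\frac1r\int_{B_r(x)}\frac12|\nabla z|^2+\frac{\rho+\mu_\varepsilon}{4\varepsilon^2}(1-|z|^2)^2 .$$

Multiplying the equation by $(y-x)\cdot\nabla\bar z$, we obtain the monotonicity inequality $\theta'\ge-CN(\theta+r^2)$. By $(P_{-3})$, (4.2) and the bound $|h|\le CN$, we have $\theta(N^{-2})\le C/N$. Hence $\theta(\varepsilon)\le C/N$. With the gradient bound, this forces $|z(x)|\to1$, uniformly in $x$.

To prove (3), suppose that $u_\varepsilon$ has no zeros in a ball $B\Subset\mathcal D$ along a sequence $\varepsilon\to0$. By Lemma 4.2, $Jw\to0$ in distributions on $B$. By (4.6), $2Jw/N\to\omega$. Thus $\omega=0$ in $B$. □

**Remark 6.2.** In the axisymmetric setting of [1, Theorem 5.1], $v_*=w_\alpha(r,z)\,d\theta$, where $w_\alpha$ solves a weighted total variation problem. The set $\mathcal M$ is rotationally invariant, and $w_\alpha$ is locally constant on its meridian section. So for every $\alpha$, the flat spots of $w_\alpha$ contain a nonempty open set that the filaments of $u_\varepsilon$ do not enter. No symmetry of $u_\varepsilon$ is required.

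**Remark 6.3.** When $\Sigma=\operatorname{supp}\omega$, the theorem gives local Hausdorff convergence in $\mathcal D$ of the zero sets to $\operatorname{supp}\omega$. This equality holds for a $C^\infty$-dense set of data $(a,\Phi)$.

Indeed, $v_*$ is smooth on $\mathcal D\setminus\operatorname{supp}\omega$. Choose a small smooth $b\ge0$, positive exactly on this set, and so flat at its boundary that $bv_*$ is smooth and small. Replace the data by

$$a'=(1+b)a,\qquad \Phi'=\Phi-\frac b{1+b}(\Phi-v_*).$$

Neither $v_*$ nor $F$ changes, and $Z_0$ becomes strict wherever $b>0$.

We do not decide whether $\Sigma=\operatorname{supp}\omega$ for a given trap and rotation speed. By Lemma 2.3, any remaining part of $\Sigma$ consists of curves of zero action. Nor does the theorem concern zeros in the low-density region outside $\mathcal D$.

## Appendix A. The Jacobian estimate

We use the ball construction and Jacobian estimate of [19, Theorems 4.1 and 6.1] in the following form. Let $\Delta$ be a planar disc, let

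$$e=\tfrac12|\nabla w|^2+\tfrac1{4\varepsilon'^2}(1-|w|^2)^2,$$

and suppose that $E=\int_\Delta e\le\varepsilon'^{-1/2}$, with $\varepsilon'$ small. For $C\varepsilon'^{1/4}<\varrho<1$ there are disjoint discs $B_i$, with centers $x_i$ and total radius $\varrho$, and integers $d_i$, such that $D=\sum|d_i|\le CE/|\log\varepsilon'|$ and

$$\pi D\Big(\log\frac\varrho{D\varepsilon'}-C\Big)\le\int_{\Delta\cap\bigcup B_i}e,\qquad \Big|\int_\Delta\chi\,Jw-\pi\sum d_i\chi(x_i)\Big|\le C\varrho(1+E)\|\chi\|_{C^1}$$

for $\chi\in C^1_c(\Delta)$. Each $d_i$ is either $0$ or the degree of $w$ on the boundary of a disc $B_i\subset\Delta$.

*Proof of Lemma 4.2.* We choose $\varepsilon'/\varepsilon$, $1/r$, $\Lambda$ and $1/\varrho$ to be powers of $N$, each sufficiently large in terms of $K$ and the preceding ones.

**Step 1.** Let $0\le\chi\le1$ be supported in $B_r$ and equal to $1$ on $B_{r(1-1/N)}$, with $|\nabla\chi|\le CN/r$. Put $\chi_z=\chi(\cdot-z)$. Since $\int|Jw|\le N^K$,

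$$\int\psi\cdot Jw=\Big(\int\chi\Big)^{-1}\int\psi(z)\cdot\Big(\int\chi_zJw\Big)dz+O(N^{2K}r^{1/7}). \tag{A.1}$$

**Step 2.** Fix $z$ with $\psi(z)\ne0$, and slice $B_r(z)$ into discs $\Delta$ orthogonal to $\psi(z)$. The component of $Jw$ along $\psi(z)$ is the planar Jacobian on $\Delta$.

If $E>\Lambda$, integration by parts gives

$$\Big|\int_\Delta\chi_zJw\Big|\le CN\sqrt E\le CN\Lambda^{-1/2}E .$$

If $E\le\Lambda$, then $\log(\varrho/D\varepsilon')\ge N-C\log N$ when $D\ne 0$. The result quoted above gives

$$N\Big|\int_\Delta\chi_zJw\Big|\le\Big(1+C\frac{\log N}N\Big)\frac12\int_{\Delta\cap\{|\nabla w|>N^K\}}|\nabla w|^2+C\int_\Delta\frac{(1-|w|^2)^2}{\varepsilon'^2}+C\varrho^2N^{2K}+\frac{C\varrho\Lambda N^2}r .$$

If $w$ has no zeros, then $D=0$ and only the last term is needed.

**Step 3.** Integrate these bounds over the slices and then over $z$ in (A.1). We have $\int\chi\ge(1-C/N)|B_r|$, and $|\psi(z)|\le|\psi(x)|+N^Kr^{1/7}$ for $x\in B_r(z)$. The main term is thus the one in the statement. By the choice of parameters, the remaining terms add up to at most $N^{-K}$. □
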